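\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bribery}{\textsc{Bribery}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Approximation of Bribery\\ under Positional Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \bribery{} problem asks for the fewest ballots that must be
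  rewritten for a preferred candidate to win. We give one deterministic
  algorithm for all positional scoring rules. With $m$ candidates, its
  additive error is $\tilde O(\kappa+\sqrt{\kappa\cdot\min\{\opt,m\}})$
  and never exceeds $O(m)$, where $\kappa\le m$ is a simple parameter of
  the scoring vector. For every polynomial growth rate of $\kappa$ and
  $\opt$, improving this error by a factor of $m^{\eps}$ is $\NP$-hard.
  In particular, there is a fixed pure scoring rule under which
  \bribery{} is $\NP$-hard to approximate within $m^{1-\eps}$. This
  answers negatively the question of whether all scoring rules admit a
  PTAS.
\end{abstract}

\section{Introduction}

We prove matching upper and lower bounds on the approximability of
\bribery{} under positional scoring rules. In this problem, due to
Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH09}, $n$ voters rank
$m$ candidates, and we may replace some ballots with rankings of our
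choice. We want a designated candidate to win after as few replacements
as possible. The optimum, $\opt$, also measures how close this candidate
came to winning: it is the number of ballots that must have been
misrecorded if he or she was the true winner. (See the work of
Xia~\cite{Xia12} on the related margin of victory.)

The exact complexity of \bribery{} is well understood, and it is
$\NP$-hard for all but a few pure scoring rules~\cite{HS16}.
Approximation algorithms that cover all scoring rules are known for two
neighboring problems. For coalitional manipulation, where ballots are
added rather than replaced, Xia, Conitzer, and Procaccia~\cite{XCP10}
achieve additive error $m-2$. For \textsc{Shift-Bribery}, where only the
preferred candidate is moved, Faliszewski, Manurangsi, and
Sornat~\cite{FMS21} give a polynomial-time approximation scheme (PTAS).
For \bribery{} itself, Keller, Hassidim, and Hazon~\cite{KHH18,KHH19}
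give a randomized algorithm that bribes $\opt+\tilde O(\sqrt{\opt})$
voters ($\tilde O$ hides logarithmic factors). It applies to a family of
rules that includes Borda, $t$-Approval, and Dowdall. Faliszewski et
al.~\cite{FMS21} close their paper by asking whether \bribery{} has a
PTAS under every scoring rule.

The answer is governed by one parameter. For a scoring vector
$w_1\ge\dots\ge w_m$ with mean $\bar w$, let
\[
  \kappa=\frac{w_1-w_m}{w_1-\bar w}\in(1,m].
\]
This is the number of spare ballots needed for the preferred candidate to
gain $w_1-w_m$ points on all rivals at once, if the points of the rivals
are spread evenly. It is a quantitative form of the non-concentration
condition of Keller et al. Our results are as follows:

\begin{enumerate}
\item We give a deterministic polynomial-time algorithm, for arbitrary
  scoring vectors, that bribes at most
  \[
    \opt+O\Big(\lambda+\sqrt{\lambda\cdot\min\{\opt,m\}}\Big)
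  \]
  voters, where $\lambda=\kappa\ln(em/\kappa)\le m$
  (Theorem~\ref{thm:alg}). Thus every scoring rule admits additive error
  $O(m)$, as in coalitional manipulation, and an asymptotic approximation
  scheme (Corollary~\ref{cor:alg}).

\item We exhibit a fixed pure scoring rule under which it is $\NP$-hard
  to tell whether two ballots suffice or at least $m^{1-\eps}$ are needed
  (Theorem~\ref{thm:ratio}). So there is no PTAS, and over all scoring
  rules both the best ratio and the best additive error are
  $m^{1-o(1)}$.

\item We show that the whole formula is tight. For $\kappa=O(m^\alpha)$
  and $\opt=O(m^\beta)$, with $\alpha,\beta\in[0,1]$, the best additive
  error has exponent exactly $\max\{\alpha,(\alpha+\beta)/2\}$, unless
  $\mathrm P=\NP$ (Theorem~\ref{thm:curve}). In particular, the
  square-root term of Keller et al.\ is necessary up to a factor of
  $m^{\eps}$. This holds already for an approval rule
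  (Proposition~\ref{prop:approval}).
\end{enumerate}

To the best of our knowledge, no published algorithm for \bribery{}
covers all scoring vectors, and no polynomial lower bound on the ratio
has been published for unweighted voters with unit prices. Our lower
bounds concern the hardest rules with a given $\kappa$. An individual
rule may be easier than its value of $\kappa$ suggests.

\section{Preliminaries}

We write $[r]=\{1,\dots,r\}$ and $x^+=\max\{x,0\}$, and $\one$ is the
all-ones vector.

\paragraph{Elections and Scoring Rules.}
An election has a set $C$ of $m\ge2$ candidates and a set $V$ of $n$
voters, each of whom ranks all candidates. A \emph{scoring rule} supplies
for each $m$, in time polynomial in $m$, a rational vector
$w_1\ge\dots\ge w_m$ with $w_1>w_m$. A candidate gets $w_j$ points from
each voter who ranks him or her in position $j$, and all candidates with
the highest total win. The rule is \emph{pure} if the vector for $m+1$
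candidates arises from that for $m$ by inserting one entry~\cite{BD10}.
We allow negative entries.

\paragraph{Penalties.}
The \emph{penalty} of position $j$ is $a_j=(w_1-w_j)/(w_1-w_m)$, so
$0=a_1\le\dots\le a_m=1$. We write $a^v_c$ for the penalty that voter $v$
gives to candidate $c$. The winners are the candidates with the least
total penalty, and $\kappa=m/\sum_j a_j$. For example, $\kappa=2$ for
Borda, $\kappa\le2$ for every convex vector, and $\kappa=m/(m-t)$ for
$t$-Approval. The function $x\ln(em/x)$ increases on $(0,m]$, so
$\lambda=\kappa\ln(em/\kappa)$ lies in $[1,m]$. By $A_j$ we denote the
sum of the $j$ largest penalties.

\paragraph{Bribery.}
An instance $I$ consists of an election and a preferred candidate $p$.
The members of $C'=C\setminus\{p\}$ are the \emph{rivals}. A set of
voters is \emph{successful} if its ballots can be replaced so that $p$ is
a winner, and $\opt=\opt(I)$ is the size of a smallest successful set.
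The set $V$ is successful, and so is every superset of a successful set.
Moving $p$ to the top of a ballot does not lower the penalty of any
rival, so we may assume that bribed voters rank $p$ first.

\paragraph{Dealing.}
Suppose that candidate $c$ must be chosen by exactly $d_c\le n'$ out of
$n'$ voters, where $\sum_c d_c=n'u$ for an integer $u$. List the
candidates with $d_c$ consecutive copies of each $c$, and hand out the
entries to the voters cyclically. Every voter receives $u$ distinct
candidates. We call this \emph{dealing}.

\section{An Algorithm for All Scoring Rules}\label{sec:alg}

In this section the scoring vector may be part of the input.

\begin{theorem}\label{thm:alg}
  There is a deterministic polynomial-time algorithm that, given a
  scoring vector and a \bribery{} instance, makes $p$ a winner by
  replacing at most
  \[
    \opt+5\sqrt{\lambda\cdot\min\{\opt,m\}}+4\lambda+2
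  \]
  ballots.
\end{theorem}

The algorithm returns the empty set when $\opt=0$. Together with
$\lambda\le m$ and the AM-GM inequality, this gives the following.

\begin{corollary}\label{cor:alg}
  Under every scoring rule, \bribery{} can be approximated in polynomial
  time with additive error $9m+2$, with ratio $O(\lambda)$, and with at
  most $(1+\eps)\opt+O(\lambda/\eps)$ bribed voters for all
  $\eps\in(0,1]$ simultaneously.
\end{corollary}

In \textsc{Shift-Bribery}, rounding errors are repaired with the extra
points that $p$ collects~\cite{FMS21}. Here $p$ may gain almost nothing
from an extra voter, so we need another source of slack. We mix an
optimal fractional solution with the solution that bribes everyone. This
creates a reserve of ballots, which we fill in only after seeing the
rounding errors.

\subsection{Initial Observations}

We first describe what fractional ballots can achieve. For real $K\ge0$,
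let $\Pi(K)$ be the set of vectors $z\in\R^{C'}$ of the form
$z_c=\sum_{j=2}^m a_jY_{cj}$, where $Y$ is a non-negative matrix with
rows $c\in C'$, columns $j\in\{2,\dots,m\}$, and all row and column sums
equal to $K$. These vectors are non-negative, and we have
$\theta\Pi(K)=\Pi(\theta K)$ for $\theta\ge0$ and
$\Pi(K)+\Pi(K')\subseteq\Pi(K+K')$. The next lemma is a standard fact
about majorization~\cite{MOA11}.

\begin{lemma}\label{lem:major}
  Let $B\ge0$ and let $f\in\R^{C'}$ satisfy
  $\sum_{c\in J}f_c\le BA_{|J|}$ for every non-empty $J\subseteq C'$.
  Then some $z\in\Pi(B)$ satisfies $z\ge f$.
\end{lemma}

\begin{proof}
  Otherwise $f$ can be separated from the closed convex set
  $\Pi(B)-\R_{\ge0}^{C'}$. So there is $\omega\ge0$ with
  $\ip{\omega}{f}>\ip{\omega}{z}$ for all $z\in\Pi(B)$. Number the rivals
  so that $\omega_1\ge\dots\ge\omega_{m-1}$, and put $\omega_m=0$.
  Summation by parts gives
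  \[
    \ip{\omega}{f}\le\sum_{j=1}^{m-1}(\omega_j-\omega_{j+1})BA_j
    =\ip{\omega}{z}
  \]
  for the vector $z\in\Pi(B)$ with $z_j=Ba_{m+1-j}$, a contradiction.
\end{proof}

Fractional ballots can be turned into real ones at the loss of one unit
of penalty per rival. This is a scheduling-type
rounding~\cite{ST93,XCP10}, followed by the matching decomposition used
by Davies et al.~\cite{DKNW11}.

\begin{lemma}\label{lem:cast}
  Let $K\le n$ be a positive integer and let $r$ be a rational vector
  indexed by $C'$. If some $z\in\Pi(K)$ satisfies $z\ge r+\one$, then we
  can find in polynomial time $K$ ballots that rank $p$ first and give
  each rival $c$ a total penalty of at least $r_c$.
\end{lemma}

\begin{proof}
  Find a matrix $Y$ for such a $z$ by linear programming. The row
  suffixes $\{(c,j):j\ge i\}$ form a laminar family, and so do the
  columns. The incidence matrix of two laminar families is totally
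  unimodular~\cite{Sch03}. Hence we can find a non-negative integer
  matrix $Y'$ in which every such sum is the floor or the ceiling of the
  corresponding sum in $Y$. All row and column sums of $Y'$ equal $K$,
  and
  \[
    \sum_j a_jY'_{cj}=\sum_{i=2}^m(a_i-a_{i-1})\sum_{j\ge i}Y'_{cj}
    \ge z_c-(a_m-a_1)\ge r_c .
  \]
  By K\H{o}nig's theorem, $Y'$ is a sum of $K$ permutation matrices, which
  are the desired ballots.
\end{proof}

Finally, we record where $\lambda$ comes from.

\begin{lemma}\label{lem:lambda}
  For every $j\in[m-1]$ we have $j\ln(em/j)\le\lambda A_j$.
\end{lemma}

\begin{proof}
  We have $A_j\ge a_m=1$, and $A_j\ge j/\kappa$ because the mean penalty
  is $1/\kappa$. If $j\le\kappa$, then $j\ln(em/j)\le\lambda\le\lambda
  A_j$. Otherwise $j\ln(em/j)\le j\ln(em/\kappa)=\lambda j/\kappa\le
  \lambda A_j$.
\end{proof}

\subsection{Choosing the Voters}

Next we round a fractional set of voters. An error in the penalty of $p$
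has to be made up against all rivals, so we keep it below one unit. For
the rivals we bound the total error on every subset, as required by
Lemma~\ref{lem:major}. The method is pipage rounding~\cite{AS04,Sri01}
with a concave pessimistic estimator~\cite{HO14}.

\begin{lemma}\label{lem:round}
  Let $F\subseteq V$, let $y\in[0,1]^F$ be rational with integer sum
  $\mu$, and let $\ell\in[n]$. We can compute in polynomial time a set
  $S\subseteq F$ of size $\mu$ whose errors
  $e_c=\sum_{v\in S}a^v_c-\sum_{v\in F}y_va^v_c$ satisfy $e_p\ge-1$ and
  \[
    \sum_{c\in J}e_c\le \ell j\ln\frac mj+\frac{\mu A_j}{2\ell}
    \qquad\text{for every set $J$ of $j\ge1$ rivals.}
  \]
\end{lemma}

\begin{proof}
  For $X\in[0,1]^F$ define
  \[
    \Phi(X)=\sum_{c\in C'}\Phi_c(X),\qquad
    \Phi_c(X)=\prod_{v\in F}\frac{1+X_va^v_c/\ell}{1+y_va^v_c/\ell}.
  \]
  Order $F$ by non-increasing $a^v_p$ and start with $X=y$, so that
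  $\Phi(X)=m-1$. While $X$ is not integral, it has at least two
  fractional coordinates, as its sum is an integer. Take the first two,
  and consider the segment of $[0,1]^F$ on which they vary with a fixed
  sum. Along this segment each $\Phi_c$ is a polynomial of degree at most
  two with a non-positive quadratic coefficient. So $\Phi$ is concave, and
  we can move to an endpoint without increasing it. This makes one more
  coordinate integral. All coordinates remain multiples of the common
  denominator's reciprocal, so the process takes polynomial time. It ends
  with the indicator vector of a set $S$ of size $\mu$ with $\Phi\le m$.

  Fix a prefix of the order. Its sum does not change as long as it
  contains two fractional coordinates. After that, at most one of its
  coordinates ever changes. Hence every prefix sum changes by less than
  one in total. The values $a^v_p\in[0,1]$ are non-increasing along the
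  order, so summation by parts gives $e_p\ge-1$.

  For the final $X$, the bounds $x-x^2/2\le\ln(1+x)\le x$ for $x\ge0$
  and $(a^v_c)^2\le a^v_c$ give
  \[
    \ln\Phi_c\ge\frac{e_c}{\ell}-\frac1{2\ell^2}\sum_{v\in S}a^v_c,
    \qquad\text{that is,}\qquad
    e_c\le\ell\ln\Phi_c+\frac1{2\ell}\sum_{v\in S}a^v_c .
  \]
  Now sum over $J$. Concavity of the logarithm gives
  $\sum_{c\in J}\ln\Phi_c\le j\ln(m/j)$, and each of the $\mu$ voters in
  $S$ gives $J$ a total penalty of at most $A_j$.
\end{proof}

\subsection{The Final Algorithm}

We start from the linear program in Figure~\ref{fig:lp}. It is the
continuous version of \bribery{}, whose tractability was also shown by
Kouteck\'y et al.~\cite{KMVS26}.

\begin{figure}[t]
\begin{framed}
\vspace{-\baselineskip}
\begin{align}
  &\text{minimize } k \quad\text{subject to:}\nonumber\\
  &x\in[0,1]^V,\qquad \sum_{v\in V}x_v=k,\qquad z\in\Pi(k),\nonumber\\
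  &\sum_{v\in V}(1-x_v)(a^v_p-a^v_c)\le z_c\qquad\text{for all }c\in C'.
  \label{eq:lp}
\end{align}
\end{framed}
\caption{\label{fig:lp}The relaxation used for Theorem~\ref{thm:alg}.
  Variable $x_v$ says whether $v$ is bribed, and $z_c$ is the penalty of
  $c$ in the new ballots. The condition $z\in\Pi(k)$ is linear in $k$,
  $z$, and the matrix $Y$.}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
  If $p$ already wins, we bribe nobody. Otherwise we do the following:
  \begin{enumerate}
  \item Compute an optimal solution $(k,x,z)$ of the program, so that
    $0<k\le\opt$. Keeping $k$ and $z$ fixed, replace $x$ with a vertex of
    the polytope of feasible $x$. Apart from $0\le x_v\le1$, this
    polytope has $m$ constraints, so at most $m$ coordinates of $x$ are
    fractional. Let $F=\{v:x_v<1\}$.
  \item For all $B,\ell\in[n]$ such that $K=\lceil k\rceil+B$ is less
    than $n$:
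    \begin{enumerate}
    \item Put $\theta=(K-k)/(n-k)$ and $y_v=x_v+\theta(1-x_v)$ for
      $v\in V$. Then $\sum_{v\in V}y_v=K$, and $y_v=1$ outside $F$.
    \item Apply Lemma~\ref{lem:round} to $y$ restricted to $F$, and add
      $V\setminus F$ to its output. This gives a set $S$ of $K$ voters.
    \item Put $r_c=\sum_{v\notin S}(a^v_p-a^v_c)$. If the hypothesis of
      Lemma~\ref{lem:cast} holds, which we test by linear programming,
      store $S$ together with the ballots that the lemma provides.
    \end{enumerate}
  \item Output the smallest stored solution. If there is none, bribe all
    voters to rank $p$ first.
  \end{enumerate}
  The running time is polynomial. By the definition of $r$, every stored
  solution makes $p$ a winner.

  To bound the size of the output, let $L=\min\{k,m\}$ and consider
  \[
    \ell=\big\lceil\sqrt{L/\lambda}\,\big\rceil,\qquad
    B=\big\lceil 4\lambda\ell+L/\ell+1\big\rceil
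    \le5\sqrt{\lambda L}+4\lambda+2 .
  \]
  It suffices to show that at most $K=\lceil k\rceil+B$ voters are
  bribed. This is trivial if $K\ge n$. Otherwise the algorithm tries this
  pair $(B,\ell)$, and we show that it stores a solution.

  The coordinates of $x$ in $F$ sum to at most $L$. Hence the sum $\mu$
  in Lemma~\ref{lem:round} is at most $L+K-k\le L+B+1$. By
  Lemmas~\ref{lem:round} and~\ref{lem:lambda}, every set $J$ of $j\ge1$
  rivals satisfies
  \begin{align*}
    \sum_{c\in J}(e_c+2)
    &\le2\ell j\ln\frac{em}{j}+\frac{\mu A_j}{2\ell}
    \le\Big(2\lambda\ell+\frac{L+B+1}{2\ell}\Big)A_j\\
    &\le\Big(\frac{4\lambda\ell+L/\ell+1}{2}+\frac B2\Big)A_j\le BA_j .
  \end{align*}
  So Lemma~\ref{lem:major} gives $z'\in\Pi(B)$ with $z'_c\ge e_c+2$ for
  all rivals $c$.

  Since $1-y_v=(1-\theta)(1-x_v)$, Constraints~\eqref{eq:lp} and
  $e_p\ge-1$ give
  \begin{equation}\label{eq:need}
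    r_c=\sum_{v\in V}(1-y_v)(a^v_p-a^v_c)+e_c-e_p
    \le(1-\theta)z_c+e_c+1 .
  \end{equation}
  Thus $(1-\theta)z+z'\ge r+\one$. The left-hand side lies in
  $\Pi((1-\theta)k+B)$, and $(1-\theta)k+B\le K$. Adding any vector from
  $\Pi(K-(1-\theta)k-B)$ shows that the hypothesis of
  Lemma~\ref{lem:cast} holds.
\end{proof}

The proof compares the output with the fractional optimum $k$. It
therefore also shows that the discrete and continuous optima differ by
$O(m)$ under every scoring rule.

We remark that a small variant handles rules such as $t$-Veto, where
$\kappa$ is large but the least positive penalty $a_{\min}$ is not small.
Take $B=0$, and use Lemma~\ref{lem:cast} to give each rival a penalty of
at least $(1-\theta)z_c-1$. By~\eqref{eq:need} and Lemma~\ref{lem:round}
with $j=1$, for the best $\ell$ candidate $p$ now trails each rival by at
most $\Delta=O(\sqrt{L\log m}+\log m)$. Moving $p$ to the top of a
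further ballot that penalizes $p$ reduces this deficit by at least
$a_{\min}$, and $p$ wins if no such ballot remains. The additive error is
thus $O(\Delta/a_{\min})$.

\section{Hardness of Approximation}\label{sec:hard}

We now show that Theorem~\ref{thm:alg} is essentially optimal. We state
the results first and prove them in the subsections that follow.

\begin{theorem}\label{thm:ratio}
  There is a pure scoring rule, with integer entries of absolute value at
  most $m^8$, such that for every $\eps>0$ it is $\NP$-hard to
  distinguish instances with $\opt\le2$ from instances with
  $\opt\ge m^{1-\eps}$. This holds even if $n\le m$.
\end{theorem}

In particular, ratio $n^{1-\eps}$ is also $\NP$-hard, so in terms of $n$
one can hardly do better than bribing everyone.

\begin{theorem}\label{thm:curve}
  Let $\alpha,\beta\in[0,1]$ be rational and not both zero, let
  $\gamma=\max\{\alpha,(\alpha+\beta)/2\}$, and let $\eps>0$. There is a
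  scoring rule with $\kappa=O(m^\alpha)$ such that, given an instance and
  an integer $k=O(m^\beta)$, it is $\NP$-hard to distinguish $\opt\le k$
  from $\opt\ge k+m^{\gamma-\eps}$.
\end{theorem}

For such rules and $\opt=O(m^\beta)$, the error in Theorem~\ref{thm:alg}
is $O(m^\gamma\log m)$. Exponents $\beta>1$ need no separate treatment,
because the upper bound stops growing at $\opt=m$.

\begin{proposition}\label{prop:approval}
  For every $\eps>0$, it is $\NP$-hard to approximate \bribery{} under
  $\lfloor3m/4\rfloor$-Approval with additive error $m^{1/2-\eps}$.
\end{proposition}

This rule has $\kappa\le4$, so Theorem~\ref{thm:alg} achieves error
$O(\sqrt{m\log m})$ for it.

\subsection{Two Bribed Voters}\label{sec:two}

The term $\kappa$ reflects the difficulty of writing the new ballots. We
reduce from \textsc{Permutation Sum}. The input consists of integers
$X_1,\dots,X_s\in\{2,\dots,2s\}$ with sum $s(s+1)$, and we ask for
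permutations $\sigma,\pi$ of $[s]$ with $\sigma(i)+\pi(i)=X_i$ for all
$i$. Yu, Hoogeveen, and Lenstra~\cite{YHL04} proved this problem
$\NP$-complete, and it underlies the hardness of Borda
manipulation~\cite{BNW11,DKNW11}. An instance can be padded to any size
$s'>s$ by appending $X_i=2i$ for $s<i\le s'$. Indeed, going down from
$i=s'$, these entries force $\sigma(i)=\pi(i)=i$.

Under Borda, an extra ballot gives the briber a lot of slack. We use
vectors for which it gives almost none.

\begin{definition}
  Let $s\ge1$ and $\Lambda\ge2$ be integers. Put $b_j=2s+j$ for
  $j\in[s]$, and $W=\sum_jb_j\le3s^2$. A scoring vector of length
  $m\ge12s^2\Lambda$ is \emph{$(s,\Lambda)$-graded} if it has:
  \begin{itemize}
  \item $\Lambda W$ entries equal to $1$ (the \emph{approvals}),
  \item for each $j\in[s]$, one entry $-\Lambda b_j$ (\emph{veto $j$}, of
    \emph{size} $b_j$), and
  \item remaining entries of absolute value at most $1/(2m)$ (the
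    \emph{neutral} entries).
  \end{itemize}
\end{definition}

If all neutral entries are zero, then the mean entry is zero and
$\kappa=1+3s\Lambda$.

\begin{lemma}\label{lem:two}
  Given a \textsc{Permutation Sum} instance of size $s$ and an
  $(s,\Lambda)$-graded vector of length $m$, we can construct in
  polynomial time a \bribery{} instance $I$ with $n\le m$ such that:
  \begin{enumerate}
  \item (Completeness) If the permutations exist, then $\opt(I)\le2$.
  \item (Soundness) If they do not exist, then $\opt(I)\ge\Lambda/4$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $n'=6s\Lambda$. There are $n=2n'\le m$ voters, split into
  $V_1=[n']$ and $V_2=[n]\setminus V_1$. Each candidate $c$ has a
  \emph{demand} $d_c\le6s$. The candidates are:
  \begin{enumerate}
  \item For each $i\in[s]$, a candidate $c_i$ with demand $4s+X_i$, who
    receives veto $i$ from voters $1$ and $2$.
  \item For each voter $v\ge3$ and each $j\in[s]$, a candidate $c_{v,j}$
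    with demand $b_j$, who receives veto $j$ from $v$.
  \item Candidate $p$ and enough fillers to have $m$ candidates. They
    have demand zero and are in neutral positions in all ballots.
  \end{enumerate}
  This is possible because $1+(n-1)s\le12s^2\Lambda\le m$.

  Each candidate $c$ receives exactly $\Lambda d_c\le n'$ approvals, as
  follows. Since $\sum_i(4s+X_i)=2W$, the candidates vetoed by $V_1$ have
  total demand $n'W$. We deal their approvals to the voters in $V_2$, who
  get $\Lambda W$ candidates each. In the same way, $V_1$ approves the
  candidates vetoed by $V_2$. No voter both approves and vetoes a
  candidate, so we can complete the ballots arbitrarily.

  Before and after bribery, the neutral entries contribute at most $1/2$
  in absolute value to any score. Also, the total size of all vetoes is
  $nW=\sum_cd_c$.

  (Completeness) Let voter $1$ give veto $\sigma(i)$ to $c_i$, and let
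  voter $2$ give veto $\pi(i)$ to $c_i$. Now the approvals and vetoes of
  each rival cancel exactly. In ballot $1$, also swap $p$ with the top
  candidate. Then $p$ has at least $1/2$ points and each rival has at
  most $1/2$.

  (Soundness) Suppose that $p$ wins after $K<\Lambda/4$ ballots are
  replaced, and let $f_c$ be the total size of the vetoes that $c$ then
  receives. Candidate $p$ has at most $K+1/2$ points, and a rival $c$ has
  at least $\Lambda d_c-K-\Lambda f_c-1/2$. Therefore
  $\Lambda(d_c-f_c)\le2K+1<\Lambda$, and integrality gives $f_c\ge d_c$.
  This also holds for $p$, as $d_p=0$. Since $\sum_cf_c=\sum_cd_c$, we
  have $f_c=d_c$ for all $c$.

  All sizes lie in $(2s,3s]$. So each $c_{v,j}$ receives exactly one veto,
  namely veto $j$, and each $c_i$ receives exactly two. This leaves two
  copies of every veto for $c_1,\dots,c_s$. Join $i$ to $j$ once for each
  copy of veto $j$ that $c_i$ receives. The resulting bipartite
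  multigraph is $2$-regular, so it splits into perfect matchings $\sigma$
  and $\pi$. Finally, $f_{c_i}=d_{c_i}$ says that
  $\sigma(i)+\pi(i)=X_i$.
\end{proof}

The tolerance in the neutral entries lets us combine graded vectors of
different lengths into one pure rule.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
  Let $m_i=2^{2^i}$. For $i\ge5$, let $r_i-3$ be the exponent of $2$ in
  the factorization of $i$, and put $s_i=\lfloor m_i^{1/r_i}\rfloor$ and
  $\Lambda_i=\lfloor m_i/(12s_i^2)\rfloor\ge2$. Let $W_i$ be the value of
  $W$ for $s_i$.

  Up to $m_4$ candidates, the rule is Plurality. Given the vector of
  length $m_{i-1}$, let $Z_i$ be $2m_i$ times its largest absolute entry.
  Insert, one at a time, $\Lambda_iW_i$ copies of $Z_i$, the numbers
  $-Z_i\Lambda_i(2s_i+j)$ for $j\in[s_i]$, and then zeros until the
  length is $m_i$. There is room for this because
  $\Lambda_iW_i\le m_i/4$ and $s_i+m_{i-1}\le2\sqrt{m_i}$. The resulting
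  vector, divided by $Z_i$, is $(s_i,\Lambda_i)$-graded. Stage $i$
  multiplies the largest absolute entry by at most $m_i^2$. So in this
  stage all entries are at most $m_i^4=m_{i-1}^8\le m^8$ in absolute
  value.

  Given $\eps$, fix an integer $r>\max\{2,2/\eps\}$. The indices $i$ with
  $r_i=r$ form an arithmetic progression. Hence any \textsc{Permutation
  Sum} instance can be padded to size $s_i$, for some such $i$, with
  $m_i$ polynomial in its size. For large $i$ we have
  $\Lambda_i/4\ge m_i^{1-\eps}$, and Lemma~\ref{lem:two} completes the
  proof.
\end{proof}

\subsection{Additional Notation and Tools}

The term $\sqrt{\kappa\cdot\opt}$ reflects the difficulty of choosing the
voters, which is a discrepancy problem. Charikar, Newman, and
Nikolov~\cite{CNN11} proved that discrepancy is hard to approximate by
combining a set-splitting instance with a Hadamard matrix. We follow this
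idea, but we need the \emph{average} discrepancy to be large and all sets
to have equal size. We therefore replace the Hadamard matrix with a tensor
power of a constant-size embedding of $\ell_2$ into $\ell_1$, in the
manner of Indyk and Szarek~\cite{IS10}.

A vector with entries $\pm1$ is \emph{balanced} if its entries sum to
zero, and \emph{admissible} if it is balanced or equal to $\one$. Tensor
products of admissible vectors are admissible. We write $\|\cdot\|$ for
the Euclidean norm.

\begin{lemma}\label{lem:embed}
  For every $\eta>0$ there is an integer $d\ge2$ with the following
  property. For each power $g$ of $d$, we can compute in time polynomial
  in $g$ a list $\mathcal B_g$ of admissible vectors in $\{\pm1\}^g$, with
  $g\le|\mathcal B_g|\le g^{1+\eta}$, such that
  \[
    \avg_{b\in\mathcal B_g}|\ip by|\ge g^{-\eta}\|y\|
    \qquad\text{for all }y\in\R^g .
  \]
\end{lemma}

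\begin{proof}
  We first treat $g=d$, for a large even constant $d$. Draw a balanced
  vector $b$ by pairing the coordinates uniformly at random and giving
  each pair the signs $(+,-)$ or $(-,+)$ at random. Let $y$ be a unit
  vector orthogonal to $\one$, and let $Q$ be the sum of $(y_i-y_j)^2$
  over the pairs. Then $Q\le2$ and $\mathbb E[Q]=d/(d-1)\ge1$. Moreover,
  \[
    \mathbb E[\ip by^2]=\mathbb E[Q]\qquad\text{and}\qquad
    \mathbb E[\ip by^4]\le3\,\mathbb E[Q^2]\le6\,\mathbb E[Q].
  \]
  By the Paley--Zygmund inequality, $|\ip by|\ge1/2$ with probability at
  least $3/32$.

  The unit vectors orthogonal to $\one$ have a $1/(4\sqrt d)$-net of size
  at most $(9\sqrt d)^d$. By the Chernoff and union bounds, there is a
  list of $O(d\log d)$ balanced vectors such that, for each net point
  $y$, at least a $1/16$ fraction of the list has $|\ip by|\ge1/2$. Since
  $\|b\|=\sqrt d$, the average of $|\ip by|$ is at least $\|y\|/64$ for
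  every $y$ orthogonal to $\one$. Form $\mathcal B_d$ by adding equally
  many copies of $\one$. Splitting a general $y$ into its components along
  and orthogonal to $\one$, we see that the average is now at least
  $\|y\|/128$. For large $d$ we have $128\le d^\eta$ and
  $|\mathcal B_d|\le d^{1+\eta}$. Also $|\mathcal B_d|\ge d$, because the
  list spans $\R^d$. This list has constant size and is built into the
  algorithm.

  Now let $\mathcal B_1=(\one)$, and let $\mathcal B_{dg}$ consist of all
  $b\otimes b'$ with $b\in\mathcal B_d$ and $b'\in\mathcal B_g$. Write
  $y=(y_1,\dots,y_d)$ with $y_i\in\R^g$. By the base case, convexity of
  the norm, and induction,
  \[
    \avg_{b,b'}|\ip{b\otimes b'}{y}|
    \ge d^{-\eta}\avg_{b'}\big\|(\ip{b'}{y_i})_{i}\big\|
    \ge d^{-\eta}\Big\|\big(\avg_{b'}|\ip{b'}{y_i}|\big)_{i}\Big\|
    \ge(dg)^{-\eta}\|y\| . \qedhere
  \]
\end{proof}

In \textsc{2-2 Set Splitting} we are given a family of four-element
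subsets of $[\nu]$, and we ask for $y\in\{\pm1\}^\nu$ that sums to zero on
each of them. This problem is $\NP$-hard~\cite{Gur04,CNN11}. By adding
unused elements, we may assume that $\nu$ is a large power of two. We put
$N=2\nu$.

\begin{lemma}\label{lem:disc}
  Fix $\eta>0$ and the corresponding $d$. Given a \textsc{2-2 Set
  Splitting} instance and a power $g$ of $d$, let $D=gN$ and
  $\Gamma=g^{1/2-\eta}N^{-4}$. In time polynomial in $D$, we can construct
  a list of $R$ partitions of $[D]$ into two equal halves, where $R$
  depends only on $g$ and $N$, and $D\le R\le g^{1+\eta}N^4$. Let
  $\mathcal H$ be the list of all $2R$ halves, and for $S\subseteq[D]$ let
  $\dev_H(S)=|S\cap H|-D/4$. Then:
  \begin{enumerate}
  \item (Completeness) For a yes-instance, some $S_0\subseteq[D]$ has
    $\dev_H(S_0)=0$ for all $H\in\mathcal H$.
  \item (Soundness) For a no-instance, every $S\subseteq[D]$ has
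    $\sum_{H\in\mathcal H}|\dev_H(S)|\ge R\Gamma/2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We first list admissible vectors in $\{\pm1\}^\nu\times\{\pm1\}^\nu$.
  For each row $\rho$ of the Sylvester--Hadamard matrix of order $\nu$,
  take $(\rho,\rho)$. These vectors include $\one$, and $(y,y')$ is
  orthogonal to all of them exactly if $y'=-y$. For each input set $A$,
  take a vector $(f,f')$ with $f=1$ and $f'=-1$ on $A$, where $f$ and $f'$
  are equal and balanced outside $A$. Its inner product with $(y,-y)$ is
  $2\sum_{i\in A}y_i$. Repeat vectors to obtain a list
  $u_1,\dots,u_{N^4}$. Some vector in $\{\pm1\}^N$ is orthogonal to all
  $u_i$ if and only if the input is a yes-instance.

  Let $\mathcal T$ be the list of the $R=|\mathcal B_g|N^4$ vectors
  $b\otimes u_i$ with $b\in\mathcal B_g$. A balanced $\tau\in\mathcal T$
  defines a partition by its signs. For $\tau=\one$, we use the partition
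  of some fixed balanced member of $\mathcal T$. Let $x\in\{\pm1\}^D$ be
  $1$ exactly on $S$, so that $\sum_{i\in H}x_i=2\dev_H(S)$. For both
  kinds of $\tau$, its halves $H$ and $H'$ satisfy
  \begin{equation}\label{eq:halves}
    |\dev_H(S)|+|\dev_{H'}(S)|\ge|\ip\tau x|/2 .
  \end{equation}

  (Completeness) Let $x$ consist of $g$ copies of a sign vector that is
  orthogonal to all $u_i$. Then $x$ is orthogonal to $\one$ and to all of
  $\mathcal T$, so it sums to zero on every half.

  (Soundness) Write $x=(x_1,\dots,x_g)$ with $x_l\in\{\pm1\}^N$, and let
  $y^i=(\ip{u_i}{x_l})_{l\in[g]}$. For each $l$, some $y^i_l$ is a
  non-zero integer. Hence
  $\sum_i\|y^i\|\ge(\sum_i\|y^i\|^2)^{1/2}\ge\sqrt g$. As
  $\ip{b\otimes u_i}{x}=\ip{b}{y^i}$, Lemma~\ref{lem:embed} gives
  $\avg_{\tau\in\mathcal T}|\ip\tau x|\ge\Gamma$. Now
  sum~\eqref{eq:halves} over $\mathcal T$.
\end{proof}

\subsection{Many Bribed Voters}

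We turn Lemma~\ref{lem:disc} into an election in which the total penalty
is just enough for $p$ to tie with everyone. An unbalanced choice of
voters wastes some of this penalty, and each extra voter recovers only a
limited amount.

\begin{lemma}\label{lem:many}
  In the setting of Lemma~\ref{lem:disc}, let $q\ge1$ be an integer and
  let $t$ be a positive multiple of $R$. Put $k=qD/2$ and $m=4tq+1$. The
  scoring vector $(2q,\dots,2q,2q-1,0,\dots,0)$ of length $m$ with $t$
  zeros has $\kappa\le4q+1$. For this vector we can construct, in time
  polynomial in $m$, an instance $I$ such that:
  \begin{enumerate}
  \item (Completeness) For a yes-instance, $\opt(I)\le k$.
  \item (Soundness) For a no-instance, $\opt(I)\ge k+(q\Gamma-1)/14$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each ballot gives penalty $1$ to $t$ candidates (it \emph{vetoes}
  them), penalty $\delta=1/(2q)$ to one candidate, and penalty $0$ to the
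  rest. So $\kappa=m/(t+\delta)\le4q+1$.

  Repeat the partitions from Lemma~\ref{lem:disc} so that there are $t$ of
  them. There are $n=qD=2k$ voters, forming $q$ groups, each of which is a
  copy of $[D]$. For each group and each of its $2t$ halves $H$, there is
  a \emph{test} candidate, also denoted $H$, who is vetoed exactly by the
  voters in $H$. Thus each voter vetoes $t$ of the $h=2tq$ test
  candidates. There are also $h$ \emph{strong} candidates, who have
  penalty zero in all ballots. Every voter gives penalty $\delta$ to $p$.

  (Completeness) Bribe the copy of $S_0$ in each group. These are $k$
  voters. Each test candidate keeps $D/4$ vetoes. The new ballots rank $p$
  first and contain $kt=hD/4$ vetoes, which we deal to the strong
  candidates, $D/4$ to each. Every rival now has penalty at least $D/4$,
  and $p$ has penalty $\delta k=D/4$.

  (Soundness) Let $S$ be successful, with $|S|=k+K$. By enlarging $S$ if
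  necessary, we may assume that $K\ge0$; the bound on $K$ that we derive
  then also rules out $|S|<k$ whenever it is positive, which is the only
  case that we use. Write $\pen(c)$ for the final penalty of $c$. The
  unbribed voters give $p$ the penalty $T=\delta(k-K)=D/4-\delta K$. As
  $p$ wins, $\pen(c)\ge T$ for every candidate $c$. The total penalty is
  $n(t+\delta)=(2h+2)D/4$, so
  \[
    \sum_{c\in C}(\pen(c)-T)=\frac D4+(2h+1)\delta K\le\frac D4+3tK .
  \]
  For a test candidate $H$, let $\dev_H=|S\cap H|-D/4$. Then
  $\pen(H)\ge D/4-\dev_H$, and so $\pen(H)-T\ge(-\dev_H)^+$. Every voter
  lies in $t$ halves, which gives $\sum_H\dev_H=t|S|-hD/4=tK$. Therefore
  \[
    \sum_H|\dev_H|=2\sum_H(-\dev_H)^++\sum_H\dev_H\le\frac D2+7tK .
  \]
  By Lemma~\ref{lem:disc}, each group contributes at least $t\Gamma/2$ to
  the left-hand side. Since $t\ge R\ge D$, we get $K\ge(q\Gamma-1)/14$.

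  It remains to check the stated bound when $q\Gamma\le1$. The same count
  of the total penalty applies to any $K<0$, and it gives
  $0\le D/4+(2h+1)\delta K\le D/4-2t<0$. So no set of fewer than $k$
  voters is successful, and the bound holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
  In both cases below we specify the scoring vector for a sparse set of
  lengths $m$, and we use Plurality for all other lengths. Inputs are
  padded so that $s$ and $N$ are large enough.

  \textbf{Case $\alpha\ge\beta$.} Here $\gamma=\alpha>0$. Fix an integer
  $r$ with $2/r<\min\{\eps,\alpha\}$. For $m=s^r$, use the
  $(s,\Lambda)$-graded vector with
  $\Lambda=\lfloor m^\alpha/(12s^2)\rfloor$ and zero neutral entries. It
  has $\kappa=1+3s\Lambda=O(m^\alpha)$. Lemma~\ref{lem:two} gives the
  claim with $k=2$, because $\Lambda/4-2\ge m^{\alpha-\eps}$ for large
  $s$.

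  \textbf{Case $\alpha<\beta$.} Here $\gamma=(\alpha+\beta)/2$. Fix a
  rational $\eta$ with $0<\eta\le\min\{\eps,\beta-\alpha\}/8$ and an
  integer $r\ge8/\eta$. Put $M=N^r$, so that $N^4\le M^{\eta/2}$. Let
  $q=\lceil M^\alpha\rceil$, and let $g$ be the least power of $d$ with
  $g\ge M^{\beta-\alpha-2\eta}$. Then
  \[
    qR\le qg^{1+\eta}N^4=O(M^{\beta-\eta/2}),
  \]
  which is at most $M$ for large $N$. Let $t$ be the least multiple of $R$
  with $tq\ge M$, so that $4M<m=4tq+1\le8M+1$. All these parameters depend
  only on $N$, and different powers of two $N$ give different $m$. Hence
  the vectors from Lemma~\ref{lem:many} belong to one scoring rule. It has
  $\kappa\le4q+1=O(m^\alpha)$, and $k=qgN/2=O(m^\beta)$. Finally,
  \[
    q\Gamma\ge M^{\alpha+(\beta-\alpha-2\eta)(1/2-\eta)-\eta/2}
    \ge M^{\gamma-3\eta}.
  \]
  Since $3\eta<\min\{\gamma,\eps\}$, we have
  $(q\Gamma-1)/14\ge m^{\gamma-\eps}$ for large $N$.
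\end{proof}

For approval rules there is no position with penalty $\delta$, so we
compensate with additional voters.

\begin{proof}[Proof of Proposition~\ref{prop:approval}]
  Use the parameters from the second case above with $\alpha=0$ and
  $\beta=1$. Then $q=1$, $k=D/2$, and $m=4t+1$, and every ballot vetoes
  $t+1$ candidates. The candidates are those of Lemma~\ref{lem:many}.
  Each of the $D$ original voters vetoes $p$ and the same $t$ test
  candidates as before. We add $D$ voters who do not veto $p$. We deal $t$
  vetoes to each of them so that every rival receives $D/4$, and we assign
  their last veto to any further rival.

  (Completeness) Bribe $S_0$ as before, assigning the last veto of each
  new ballot to a test candidate. Then $p$ has penalty $D/2$ and every
  rival has at least $D/2$.

  (Soundness) Let a successful set consist of a set $S_1$ of original
  voters and a set $S_2$ of added voters, with $|S_1|+|S_2|=k+K$. All
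  final penalties are at least $T=D-|S_1|=D/2-K+|S_2|$, and they sum to
  $2D(t+1)$. Hence
  \[
    0\le\sum_{c\in C}(\pen(c)-T)=\frac{3D}2+(4t+1)(K-|S_2|).
  \]
  As $t\ge D$, integrality gives $|S_2|\le K$, and so $T\le D/2$. Let
  $\dev_H=|S_1\cap H|-D/4$, and let $n_H$ voters in $S_2$ veto $H$ in
  their original ballots. Then $\pen(H)\ge D/2-\dev_H-n_H$, which gives
  $(-\dev_H)^+\le\pen(H)-T+n_H$. Since $\sum_Hn_H\le(t+1)K$, we obtain
  $\sum_H(-\dev_H)^+\le3D/2+7tK$. Also $\sum_H\dev_H=t(|S_1|-k)\le tK$.
  Therefore
  \[
    t\Gamma/2\le\sum_H|\dev_H|\le3D+15tK ,
  \]
  and $K\ge(\Gamma-6)/30>m^{1/2-\eps}$ for large $N$.
\end{proof}

\section{Conclusions}

We have determined, up to a factor of $m^{o(1)}$, the best additive error
for \bribery{} under positional scoring rules as a function of $m$,
$\kappa$, and $\opt$. Every rule has an asymptotic approximation scheme,
yet a single pure rule excludes every ratio $m^{1-\eps}$. The PTAS for
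\textsc{Shift-Bribery}~\cite{FMS21} thus has no counterpart for
\bribery{}.

We have not classified the rules one by one. The remark at the end of
Section~\ref{sec:alg} shows that $\kappa$ alone cannot do so, and a finer
parameter would have to reflect the arithmetic of the scoring vector. It
would also be interesting to close the remaining $m^{o(1)}$ gap, and to
obtain equally tight bounds for the weighted and priced variants studied
by Keller et al.~\cite{KHH19}.

\begin{thebibliography}{KMVS26}
\small

\bibitem[AS04]{AS04}
A.~Ageev and M.~Sviridenko.
Pipage rounding: A new method of constructing algorithms with proven
performance guarantee.
\emph{Journal of Combinatorial Optimization}, 8(3), 2004.

\bibitem[BD10]{BD10}
N.~Betzler and B.~Dorn.
Towards a dichotomy for the Possible Winner problem in elections based on
scoring rules.
\emph{Journal of Computer and System Sciences}, 76(8), 2010.

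\bibitem[BNW11]{BNW11}
N.~Betzler, R.~Niedermeier, and G.~Woeginger.
Unweighted coalitional manipulation under the Borda rule is NP-hard.
In \emph{IJCAI}, 2011.

\bibitem[CNN11]{CNN11}
M.~Charikar, A.~Newman, and A.~Nikolov.
Tight hardness results for minimizing discrepancy.
In \emph{SODA}, 2011.

\bibitem[DKNW11]{DKNW11}
J.~Davies, G.~Katsirelos, N.~Narodytska, and T.~Walsh.
Complexity of and algorithms for Borda manipulation.
In \emph{AAAI}, 2011. arXiv:1105.5667.

\bibitem[FHH09]{FHH09}
P.~Faliszewski, E.~Hemaspaandra, and L.~Hemaspaandra.
How hard is bribery in elections?
\emph{Journal of Artificial Intelligence Research}, 35:485--532, 2009.

\bibitem[FMS21]{FMS21}
P.~Faliszewski, P.~Manurangsi, and K.~Sornat.
Approximation and hardness of Shift-Bribery.
\emph{Artificial Intelligence}, 298:103520, 2021. arXiv:1908.10562.

\bibitem[Gur04]{Gur04}
V.~Guruswami.
Inapproximability results for set splitting and satisfiability problems
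with no mixed clauses.
\emph{Algorithmica}, 38(3), 2004.

\bibitem[HO14]{HO14}
N.~Harvey and N.~Olver.
Pipage rounding, pessimistic estimators and matrix concentration.
In \emph{SODA}, 2014.

\bibitem[HS16]{HS16}
E.~Hemaspaandra and H.~Schnoor.
Complexity dichotomies for unweighted scoring rules.
arXiv:1604.05264, 2016.

\bibitem[IS10]{IS10}
P.~Indyk and S.~Szarek.
Almost-Euclidean subspaces of $\ell_1^N$ via tensor products: A simple
approach to randomness reduction.
In \emph{APPROX-RANDOM}, 2010.

\bibitem[KHH18]{KHH18}
O.~Keller, A.~Hassidim, and N.~Hazon.
Approximating bribery in scoring rules.
In \emph{AAAI}, pages 1121--1129, 2018.

\bibitem[KHH19]{KHH19}
O.~Keller, A.~Hassidim, and N.~Hazon.
Approximating weighted and priced bribery in scoring rules.
\emph{Journal of Artificial Intelligence Research}, 66:1057--1098, 2019.

\bibitem[KMVS26]{KMVS26}
M.~Kouteck\'y, N.~Melissinos, T.~A. Vu, and L.~Sabater.
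Continuous computational social choice: A case study in bribery.
arXiv:2608.25444, 2026.

\bibitem[MOA11]{MOA11}
A.~Marshall, I.~Olkin, and B.~Arnold.
\emph{Inequalities: Theory of Majorization and Its Applications}.
Springer, second edition, 2011.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem[Sri01]{Sri01}
A.~Srinivasan.
Distributions on level-sets with applications to approximation
algorithms.
In \emph{FOCS}, 2001.

\bibitem[ST93]{ST93}
D.~Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62, 1993.

\bibitem[XCP10]{XCP10}
L.~Xia, V.~Conitzer, and A.~Procaccia.
A scheduling approach to coalitional manipulation.
In \emph{ACM EC}, pages 275--284, 2010.

\bibitem[Xia12]{Xia12}
L.~Xia.
Computing the margin of victory for various voting rules.
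In \emph{ACM EC}, 2012.

\bibitem[YHL04]{YHL04}
W.~Yu, H.~Hoogeveen, and J.~K. Lenstra.
Minimizing makespan in a two-machine flow shop with delays and unit-time
operations is NP-hard.
\emph{Journal of Scheduling}, 7(5):333--348, 2004.

\end{thebibliography}

\end{document}
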